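\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Algebraic numbers, rational lines, and density modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gorodnik and Kadyrov on the
density modulo one of the sums
$$
\lambda_1^m\mu_1^n\xi_1+\cdots+\lambda_k^m\mu_k^n\xi_k,\qquad m,n\in\N,
$$
with algebraic $\lambda_i$ and $\mu_i$. The proof uses difference quotients to find a
rational line in an orbit closure on a solenoid. It also shows that their hyperbolicity
assumption can be dropped.
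\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of the following result of A.~Gorodnik and S.~Kadyrov
\cite{GK}.

\begin{thm}\label{th:gk}
For $1\le i\le k$, let $\lambda_i$ and $\mu_i$ be real algebraic numbers of absolute value
greater than one, and let $\xi_i\in\R$. Suppose that
\begin{enumerate}
\item[(a)] $\lambda_i^m\mu_i^n\ne 1$ for every $i$ and every nonzero $(m,n)\in\Z^2$,
\item[(b)] if $i\ne j$ and $u\in\N$, then no automorphism of $\overline\Q$ takes
$(\lambda_i^u,\mu_i^u)$ to $(\lambda_j^u,\mu_j^u)$,
\item[(c)] every pair $(\lambda_i,\mu_i)$ is hyperbolic.
\end{enumerate}
If $\xi_i\notin\Q(\lambda_i,\mu_i)$ for some $i$, then the numbers
\begin{equation}\label{eq:set}
\sum_{i=1}^k\lambda_i^m\mu_i^n\xi_i,\qquad m,n\in\N,
\end{equation}
are dense modulo one.
\end{thm}

Here $\N=\{1,2,\ldots\}$. Condition (c) asks the following for each $i$ and each prime
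$p\le\infty$: if some embedding of $\Q(\lambda_i,\mu_i)$ in $\overline\Q_p$ gives
$\lambda_i$ or $\mu_i$ absolute value greater than one, then no such embedding gives both
of them absolute value one. Our argument has no use for this condition, so what we prove is:

\begin{thm}\label{th:main}
Theorem \ref{th:gk} holds without assumption {\rm (c)}.
\end{thm}

For integers $\lambda_i,\mu_i$, the result is due to H.~Furstenberg \cite{Fur} when $k=1$
and to B.~Kra \cite{Kra} in general. For algebraic numbers, the case $k=1$ goes back to
D.~Berend \cite{BerDense}, and R.~Urban obtained partial results for $k=2$ (see
\cite{Urb,UrbSurvey}). The proof in \cite{GK} calls on lemmas and arguments from three
papers of Berend \cite{BerMin,BerSolenoid,BerDense}. The proof below needs only textbook
facts about number fields and compact groups.

We keep the plan of \cite{BerSolenoid,BerDense,GK}, which descends from \cite{Fur}: pass to
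an orbit in a solenoid, find a special point in its closure, and magnify the orbit near
that point until a line appears. The nested intersections in Section \ref{sec:torsion} are
adapted from M.~Boshernitzan's proof \cite{Bos} of Furstenberg's theorem. Translated torsion
points, which replace torsion points when hyperbolicity fails, appear for irreducible toral
actions in the work of Z.~Wang \cite{Wang}; see also \cite{BerMin}. A relative of
Proposition \ref{p:coset}, for the product of two copies of a Cartan action, is in \cite{LW}.

Section \ref{sec:setting} introduces the solenoid $\Omega=\Omega_1\times\cdots\times\Omega_k$.
In Section \ref{sec:coset} we give a criterion for an invariant set to contain a coset of
some $\Omega_i$. The main simplification is here: the identity \eqref{eq:key} yields an
entire rational line in a single limit, with no comparison of expansion rates and no
distinction between real and $p$-adic places. The criterion is then applied twice. In
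Section \ref{sec:torsion}, applied to difference sets, it produces a translated torsion
point. In Section \ref{sec:proof}, applied near that point, it gives the theorem.

\section{Setting}\label{sec:setting}

We begin with a normalisation. The conjugates of all the $\lambda_i$ and $\mu_i$ generate a
finitely generated subgroup $\Delta$ of $\C^\times$, so for some $u\in\N$ the $u$th powers in
$\Delta$ form a torsion-free group. Replacing every $\lambda_i,\mu_i$ by
$\lambda_i^u,\mu_i^u$ preserves the hypotheses of Theorem \ref{th:main} and shrinks the set
\eqref{eq:set}. We therefore assume that \emph{$\Delta$ is torsion-free}.

Let $K_i=\Q(\lambda_i,\mu_i)$. In the ring $K=K_1\times\cdots\times K_k$, put
$\lambda=(\lambda_i)$, $\mu=(\mu_i)$, and, for $q\in\N$,
$$
\Gamma_q=\{\lambda^m\mu^n:\, m,n\in q\Z\},\qquad
\Sigma_q=\{\lambda^m\mu^n:\, m,n\in q\N\}.
$$
Assumption (a) says that
\begin{equation}\label{eq:unit}
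\lambda^m\mu^n-1\in K^\times\quad\text{for all $(m,n)\ne(0,0)$.}
\end{equation}

By a place $v$ of $K$ we mean a place of one of the factors $K_i$, and $K_v$ denotes the
completion of that factor. Let $S$ be the finite set consisting of the archimedean places
and the places with $(|\lambda|_v,|\mu|_v)\ne(1,1)$. We embed $K$ diagonally in the ring
$V=\prod_{v\in S}K_v$, write $y(v)$ for the coordinates of $y\in V$, and set
$\|y\|=\max_v|y(v)|_v$. Let
$$
\Lambda=\{a\in K:\, |a|_v\le 1\text{ for all }v\notin S\},\qquad
\Omega=V/\Lambda=\Omega_1\times\cdots\times\Omega_k,
$$
where $\Omega_i$ is the factor coming from $K_i$, and let $\pi:V\to\Omega$ be the quotient map.
Since $\lambda$ and $\mu$ are units of $\Lambda$, the group $\Gamma_1$ acts on $\Omega$ by
automorphisms. Define $\psi:V\to\R/\Z$ by
$$
\psi(y)=\sum_{v|\infty}\Tr_{K_v/\R}y(v)
-\sum_{p<\infty}\ \sum_{v\in S,\ v|p}\{\Tr_{K_v/\Q_p}y(v)\}_p \mod 1,
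$$
where $\{\cdot\}_p$ is the $p$-adic fractional part. We use two standard facts:
\begin{enumerate}
\item[(F1)] $\Lambda$ is discrete in $V$, $\Omega$ is compact, and $K$ is dense in $V$;
\item[(F2)] $\psi$ vanishes on $\Lambda$, and every continuous character $\Omega\to\R/\Z$
has the form $\pi(y)\mapsto\psi(cy)$ with $c\in K$.
\end{enumerate}
See \cite[Ch.~II, \S\S6, 14, 15, and Ch.~XV, \S4.1]{CF}, noting that $\Omega$ is the quotient
of the adele ring of $K$ by $K+\prod_{v\notin S}\mathcal{O}_v$.

The torsion subgroup of $\Omega$ is $\pi(K)$. It is countable and dense. It is the union of
the finite $\Gamma_1$-invariant groups $\pi(N^{-1}\Lambda)$, $N\in\N$, so each torsion point is
fixed by some $\Gamma_q$.

We call $Y\subset\Omega$ {\it admissible} if it is nonempty and closed, and
$\Sigma_qY\subset Y$ for some $q$. If $Y$ and $Y'$ are admissible and $r$ is a torsion point,
then $Y-Y'$ and $Y-r$ are admissible, and so is $Y\cap Y'$ unless it is empty.

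For $v\in S$, consider the linear form
$\ell_v(s,t)=s\log|\lambda|_v+t\log|\mu|_v$ on $\R^2$. Fix $d=(d_1,d_2)\in\N^2$ outside the
kernels of all the nonzero forms $\ell_v$, and put $\delta=\lambda^{d_1}\mu^{d_2}$.
Sorting the places by the sign of $\ell_v(d)$ gives decompositions
$$
S=S^+\sqcup S^0\sqcup S^-,\qquad V=V^+\oplus V^0\oplus V^-,\qquad y=y^++y^0+y^-.
$$
Thus $\delta$ expands $V^+$ and contracts $V^-$. For $v\in S^0$ we have $\ell_v=0$, so all of
$\Gamma_1$ acts on $V^0$ by isometries. We shall magnify sequences $(y_j)$ in $V$ with the
following property:
\begin{equation}\label{eq:star}
(y_j)\text{ is bounded},\qquad y_j^+\ne0\text{ for all $j$},\qquad y_j^+\to0.
\tag{$*$}
\end{equation}

\begin{lem}\label{l:scale}
Let $(y_j)$ satisfy \eqref{eq:star}, and let $q\in\N$. There are $m_j\in q\N$ tending to
infinity such that a subsequence of $\delta^{m_j}y_j$ converges to a vector $y$ with
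$y^+\ne0$ and $y^-=0$.
\end{lem}

\begin{proof}
Take the least $m_j\in q\N$ with $\|\delta^{m_j}y_j^+\|\ge1$. Then $m_j\to\infty$, and
$\|\delta^{m_j}y_j^+\|\le\|\delta^q\|$ for large $j$. Moreover, $\delta^{m_j}y_j^0$ is bounded
and $\delta^{m_j}y_j^-\to0$. So $\delta^{m_j}y_j$ is bounded, and any of its limit points will do.
\end{proof}

\section{Existence of cosets}\label{sec:coset}

This section is devoted to the following criterion.

\begin{prop}\label{p:coset}
Let $Y$ be an admissible set containing $\pi(y_j)$ for all $j$, where $(y_j)$ satisfies
\eqref{eq:star}. Then $Y$ contains a coset of one of the subgroups $\Omega_i$.
\end{prop}

We need two lemmas. The first uses (a) to produce a rational line. The second uses (b), and
will put that line in general position.

\begin{lem}\label{l:line}
Let $Z\subset\Omega$ be a closed $\Gamma_q$-invariant set containing a point $\pi(y)$ with
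$y^+\ne0$ and $y^-=0$. Then $z+\pi(\Q w)\subset Z$ for some $z\in\Omega$ and some nonzero
$w\in V$.
\end{lem}

\begin{proof}
Let $I=\{v:\,y(v)\ne0\}\subset S^+\cup S^0$, and put
$$
e=(1,0)-sd,\quad\text{where}\quad s=\max_{v\in I\cap S^+}\frac{\ell_v(1,0)}{\ell_v(d)}.
$$
Then $e\ne0$, we have $\ell_v(e)\le0$ for all $v\in I$, and the set
$J=\{v\in I:\,\ell_v(e)=0\}$ meets $S^+$. Choose $\gamma_j\in\Gamma_q$ whose pair of exponents
is $2^je+O(1)$, so that
$$
\log|\gamma_j|_v=2^j\ell_v(e)+O(1).
$$
Some subsequence of $(\gamma_j)$ converges in $\prod_{v\in J}K_v^\times$. Divide each term of
this subsequence by the preceding one and discard finitely many of the quotients. We obtain
$h_j\in\Gamma_q\setminus\{1\}$ such that
$$
h_j\to1\ \text{ in $K_v$ for $v\in J$},\qquad
h_j\to0\ \text{ in $K_v$ for $v\in I\setminus J$}.
$$
Replacing $y$ by $\lim h_jy$, we may assume that $y$ is supported on $J$. We still have
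$\pi(y)\in Z$ and $y^+\ne0$.

For fixed $a\in\Z$ and $b\in\N$, the quotient $(h^a-1)/(h^b-1)$ tends to $a/b$ as $h\to1$ in
$K_v$. So, after thinning out and renumbering the sequence $(h_j)$, we have
\begin{equation}\label{eq:quot}
\bigl|h_j^{j!}-1\bigr|_v<\frac1j\quad\text{and}\quad
\left|\frac{h_j^a-1}{h_j^{j!}-1}-\frac a{j!}\right|_v<\frac1j
\end{equation}
for all $v\in J$ and all integers $a$ with $|a|\le j\cdot j!$. By \eqref{eq:unit} and
\eqref{eq:quot}, the sequence $(h_j^{j!}-1)y$ satisfies \eqref{eq:star}. Lemma \ref{l:scale}
and the compactness of $\Omega$ give $m_j\in q\N$ such that, along a subsequence,
$$
w_j:=\delta^{m_j}(h_j^{j!}-1)y\to w\ne0\quad\text{and}\quad\pi(\delta^{m_j}y)\to z.
$$
Now let $t\in\Q$. For large $j$ the number $t\cdot j!$ is an integer, and
\begin{equation}\label{eq:key}
\delta^{m_j}h_j^{t\cdot j!}\,y=\delta^{m_j}y+\frac{h_j^{t\cdot j!}-1}{h_j^{j!}-1}\,w_j.
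\end{equation}
The left-hand side projects into $Z$. Since $w_j$ is supported on $J$, the last term tends to
$tw$ by \eqref{eq:quot}. Hence $z+\pi(tw)\in Z$.
\end{proof}

Let $\Tr:K\to\Q$ be the sum of the traces of the fields $K_i$. Thus
$\Tr(a)=\sum_\sigma\sigma(a)$, where $\sigma$ runs over the maps $K\to\C$ given by projecting
to some $K_i$ and embedding that field in $\C$. The bilinear form $\Tr(ab)$ is nondegenerate.

\begin{lem}\label{l:trace}
For every finite set $F\subset K\setminus\{0\}$ and every $q\in\N$, there is
$\gamma\in\Gamma_q$ such that $\Tr(a\gamma)\ne0$ for all $a\in F$.
\end{lem}

\begin{proof}
The maps $\sigma$ restrict to distinct characters $\Gamma_q\to\Delta$. Indeed, if two of them
agree on $\Gamma_q$, then they agree at $\lambda$ and $\mu$, as $\Delta$ is torsion-free. By
(b) they come from the same factor $K_i=\Q(\lambda_i,\mu_i)$, and so they are equal.

These characters generate a finitely generated torsion-free abelian group $\Xi$. Distinct
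characters are linearly independent, so the $\C$-span of $\Xi$ in the ring of functions on
$\Gamma_q$ is a ring of Laurent polynomials. In particular, it is an integral domain. For
$a\in F$, the function $\gamma\mapsto\Tr(a\gamma)=\sum_\sigma\sigma(a)\sigma(\gamma)$ is a
nonzero element of this ring. Hence the product of these functions is not identically zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coset}]
Take $q$ with $\Sigma_qY\subset Y$, and let $m_j$ and $y$ be given by Lemma \ref{l:scale}.
For each $\gamma\in\Gamma_q$ we have $\gamma\delta^{m_j}\in\Sigma_q$ when $j$ is large, so
$\pi(\gamma y)\in Y$. Thus $Y$ contains $Z=\overline{\pi(\Gamma_qy)}$, and by Lemma
\ref{l:line}, $Z$ contains a set $z+\pi(\Q w)$ with $w\ne0$.

Consider the $\Q$-subspace
$$
U=\{c\in K:\,\psi(ctw)=0\text{ for all }t\in\Q\}.
$$
A nonzero element of $\Lambda$ is divisible in $\Lambda$ by only finitely many rational
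primes, so $\pi(\Q w)\ne\{0\}$. Since characters separate points, (F2) shows that $U\ne K$.
Hence there is a nonzero $b\in K$ with $\Tr(bU)=0$. Fix $i$ such that the component of $b$ in
$K_i$ is nonzero.

Since $K$ is countable, Lemma \ref{l:trace} provides a sequence $\gamma_j\in\Gamma_q$ such that
\begin{equation}\label{eq:generic}
\text{for each $a\in K\setminus\{0\}$,}\quad\Tr(a\gamma_j)\ne0\quad\text{for all large $j$.}
\end{equation}
After passing to a subsequence, $\gamma_jz$ converges to a point $z'$, and the subgroups
$H_j=\overline{\pi(\Q\gamma_jw)}$ converge in the Hausdorff metric to a closed subgroup $H$.
From $\gamma_jz+H_j\subset Z$ we get $z'+H\subset Z$.

It remains to see that $\Omega_i\subset H$. Let $\chi:\pi(x)\mapsto\psi(cx)$, $c\in K$, be a
character of $\Omega$ vanishing on $H$. The subgroups $\chi(H_j)$ of $\R/\Z$ converge to
$\{0\}$, so they are trivial for large $j$. For such $j$ we have $c\gamma_j\in U$, and so
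$\Tr(bc\gamma_j)=0$. By \eqref{eq:generic}, $bc=0$. Therefore the component of $c$ in $K_i$ is
zero, and $\chi$ vanishes on $\Omega_i$. As the characters of $\Omega/H$ separate points,
$\Omega_i\subset H$.
\end{proof}

\section{Existence of translated torsion points}\label{sec:torsion}

The elements of $\pi(K+V^0)$ will be called {\it translated torsion points}. From
Proposition \ref{p:coset} we now deduce

\begin{prop}\label{p:torsion}
Every admissible set $Y$ contains a translated torsion point.
\end{prop}

\begin{proof}
First let $k=1$, and suppose that $Y$ misses $\pi(K+V^0)$. Then
\begin{equation}\label{eq:miss}
Y\cap\pi(K+V^0+V^-)=\emptyset.
\end{equation}
Indeed, suppose that $\pi(a+u)\in Y$ with $a\in K$ and $u^+=0$. Choose $q$ so that $\Sigma_q$
preserves $Y$ and fixes $\pi(a)$. Then $\pi(a+\delta^{qm}u)\in Y$ for all $m\in\N$, and the
sequence $\delta^{qm}u$ has a limit point in $V^0$, which is impossible.

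We claim that $Z-Z=\Omega$ for every admissible $Z\subset Y$. Take $\pi(x)\in Z$ and $q$ with
$\Sigma_qZ\subset Z$. By compactness, there are $\gamma_j\ne\gamma_j'$ in $\Sigma_q$ and
$y_j\to0$ in $V$ such that
$$
\pi(y_j)=\pi(\gamma_jx-\gamma_j'x)\in Z-Z.
$$
By \eqref{eq:unit}, $\gamma_j-\gamma_j'$ is invertible in $K$, so
$x\in K+(\gamma_j-\gamma_j')^{-1}y_j$. Now \eqref{eq:miss} forces $y_j^+\ne0$. Thus $(y_j)$
satisfies \eqref{eq:star}, and since $k=1$, the claim follows from Proposition \ref{p:coset}.

List the torsion points as $r_1,r_2,\ldots$, and define
$$
Z_0=Y,\qquad Z_j=Z_{j-1}\cap(Z_{j-1}-r_j).
$$
If $Z_{j-1}$ is admissible, then $r_j\in Z_{j-1}-Z_{j-1}$ by the claim, so $Z_j$ is nonempty and
hence admissible. By compactness, some point $z$ lies in every $Z_j$. Then $Y$ contains the
dense set $z+\pi(K)$, so $Y=\Omega$. This contradicts \eqref{eq:miss}.

Now let $k$ be arbitrary. The closure of the $\Gamma_1$-orbit of a translated torsion point
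consists of translated torsion points, because orbits in $\pi(K)$ are finite and orbits in
$V^0$ are bounded. The projection of $Y$ to $\Omega_1$ is admissible. By the case $k=1$, it
therefore meets a closed $\Gamma_1$-invariant set $C\subset\Omega_1$ of translated torsion
points. Replace $Y$ by the admissible set of those points of $Y$ whose first coordinate lies in
$C$, and do the same for $\Omega_2,\ldots,\Omega_k$ in turn. What remains is a nonempty subset
of $\pi(K+V^0)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $v_i$ be the real place given by the inclusion $K_i\subset\R$. It belongs to $S^+$, since
$|\lambda_i|,|\mu_i|>1$. Define $\xi\in V$ by $\xi(v_i)=\xi_i$ for $1\le i\le k$ and $\xi(v)=0$
at the other places, and let $\Pi$ be the character of $\Omega$ induced by $\psi$. Then
$$
\Pi(\pi(\lambda^m\mu^n\xi))=\sum_{i=1}^k\lambda_i^m\mu_i^n\xi_i\mod 1.
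$$
So it suffices to show that $\Pi$ maps the admissible set $Y=\overline{\pi(\Sigma_1\xi)}$ onto
$\R/\Z$.

By Proposition \ref{p:torsion}, $Y$ contains a point $\pi(a+u)$ with $a\in K$ and $u\in V^0$.
Hence there are $\gamma_j\in\Sigma_1$ and $y_j\to u$ in $V$ such that
$$
\pi(\gamma_j\xi)=\pi(a+y_j).
$$
In particular, $\gamma_j\xi-y_j\in K$. Take $i$ with $\xi_i\notin K_i$. The coordinate of
$\gamma_j\xi$ at $v_i$ does not lie in $K_i$, so $y_j(v_i)\ne0$ and therefore $y_j^+\ne0$. Also
$y_j^+\to u^+=0$. Thus $(y_j)$ satisfies \eqref{eq:star}.

Proposition \ref{p:coset}, applied to $Y-\pi(a)$, now shows that $Y$ contains a coset of some
$\Omega_l$. On $K_{v_l}=\R$ the character $\psi$ is reduction modulo one, so
$\Pi(\Omega_l)=\R/\Z$. Hence $\Pi(Y)=\R/\Z$. This proves Theorem \ref{th:main}, and with it
Theorem \ref{th:gk}. \qed

\begin{thebibliography}{99}

\bibitem{BerMin} D.~Berend, \emph{Minimal sets on tori}, Ergodic Theory Dynam. Systems
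\textbf{4} (1984), 499--507.

\bibitem{BerSolenoid} D.~Berend, \emph{Multi-invariant sets on compact abelian groups},
Trans. Amer. Math. Soc. \textbf{286} (1984), 505--535.

\bibitem{BerDense} D.~Berend, \emph{Dense (mod 1) dilated semigroups of algebraic numbers},
J. Number Theory \textbf{26} (1987), 246--256.

\bibitem{Bos} M.~Boshernitzan, \emph{Elementary proof of Furstenberg's Diophantine result},
Proc. Amer. Math. Soc. \textbf{122} (1994), 67--70.

\bibitem{CF} J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic Number Theory},
Academic Press, London, 1967.

\bibitem{Fur} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem
in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{GK} A.~Gorodnik and S.~Kadyrov, \emph{Algebraic numbers, hyperbolicity, and density
modulo one}, J. Number Theory \textbf{132} (2012), 2499--2509; arXiv:1109.0183.

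\bibitem{Kra} B.~Kra, \emph{A generalization of Furstenberg's Diophantine theorem},
Proc. Amer. Math. Soc. \textbf{127} (1999), 1951--1956.

\bibitem{LW} E.~Lindenstrauss and Z.~Wang, \emph{Topological self-joinings of Cartan actions by
toral automorphisms}, arXiv:1101.0323.

\bibitem{Urb} R.~Urban, \emph{On density modulo 1 of some expressions containing algebraic
integers}, Acta Arith. \textbf{127} (2007), 217--229.

\bibitem{UrbSurvey} R.~Urban, \emph{A survey of results on density modulo 1 of double sequences
containing algebraic numbers}, Acta Math. Univ. Ostrav. \textbf{16} (2008), 31--43.

\bibitem{Wang} Z.~Wang, \emph{Rigidity of commutative non-hyperbolic actions by toral
automorphisms}, arXiv:1101.0321.

\end{thebibliography}

\end{document}
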